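\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\s}{\mathbb S}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Non-uniform continuity for the PME by scaling]{A scaling proof of the non-uniform continuity of the porous medium semiflow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35B30, 35K65, 76S05}
\keywords{Porous medium equation; non-uniform continuity; scaling; Wiener algebra.}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of B.-V. Matioc: at each positive time, the solution of the periodic porous medium equation depends real-analytically, but not uniformly continuously, on positive initial data in $H^s(\s)$. The solutions that violate uniform continuity are rescalings of small perturbations of the constant $1$, which we obtain from one application of the contraction principle. The argument covers $s>5/2$, instead of $s>7/2$, and its error bounds hold uniformly for all times.
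\end{abstract}

\maketitle

\section{Introduction and the main result}\label{Sec:1}

This note concerns positive solutions of the porous medium equation (PME)
\begin{equation}\label{PME}
 u_t=(uu_x)_x=\tfrac12(u^2)_{xx},\qquad t>0,\quad x\in\s:=\R/(2\pi\Z),
\end{equation}
subject to
\begin{equation}\label{IC}
 u(0)=u_0.
\end{equation}
For the origin of the equation and its general theory we refer to \cite{Va07}.

Non-uniform dependence on the data is familiar for equations of transport type, such as the Camassa--Holm and Euler equations \cite{HKM10,HM10}. It also holds for the incompressible porous media equation \cite{In17}, which despite its name belongs to the same class. Matioc \cite{Ma14} discovered that it occurs for the parabolic equation \eqref{PME} as well, in $H^s(\s)$ with $s>7/2$. He considered the data $a+n^{-s}\cos(nx)$ at two small levels $a$, chosen so that the oscillation dies out rapidly at one level and persists at the other. His proof compares the exact solutions with approximate ones. It combines maximum principles for $u$ and $u_x$, an energy estimate in $H^r$, $r\geq s$, based on the Kato--Ponce commutator inequality, a second energy estimate for the error in $H^1$, and interpolation. We are not aware of another proof.

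We keep Matioc's type of data and replace all of these estimates by a symmetry. If $w$ solves \eqref{PME}, then so does
\begin{equation}\label{SC}
 (t,x)\mapsto a\,w(an^2t,nx),\qquad a>0,\quad n=1,2,\dots
\end{equation}
Under \eqref{SC}, the datum $a+n^{-s}\cos(nx)$ comes from $1+\e\cos x$ with $\e=n^{-s}/a$. Both the degeneracy and the high frequency have disappeared. It remains to show that the solution starting at $1+\e\cos x$ equals $1+\e e^{-t}\cos x+O(\e^2)$ for all $t\geq0$, and this takes a few lines in a suitable Banach algebra.

The tools are not new. The contraction argument in a space-time Wiener algebra is due to Duchon and Robert \cite{DR88}; see Ambrose \cite{Am19} for a version for parabolic equations on the torus. Symmetries have long been used to disprove uniform continuity for dispersive equations, cf. \cite{CCT03,KPV01}. Our contribution is to observe that together these two ideas yield the result of \cite{Ma14}.

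For $s>5/2$ and
\[
 u_0\in\V_s:=\{f\in H^s(\s)\,:\,\min f>0\},
\]
we write $u(\cdot;u_0)$ for the global positive classical solution of \eqref{PME}--\eqref{IC}, cf. Theorem~\ref{T:1}. By uniqueness, this is the solution considered in \cite{Ma14}. The following statement contains \cite[Theorem 1.1]{Ma14}.

\begin{thm}[Analytic but non-uniform dependence]\label{MT}
Let $s>5/2$. For every $t>0$, the map
\[
 \V_s\ni u_0\mapsto u(t;u_0)\in\V_s
\]
is real-analytic and fails to be uniformly continuous. In fact, \eqref{PME} has solutions
\[
 u_n,\,v_n\in C([0,\infty),\V_s)\cap C^\infty([0,\infty)\times\s),\qquad n\in\N,
\]
such that
\begin{equation}\label{A1}
 \sup_{n\in\N}\,\sup_{t\geq0}\big(\|u_n(t)\|_{H^s}+\|v_n(t)\|_{H^s}\big)<\infty,
 \qquad \lim_{n\to\infty}\|u_n(0)-v_n(0)\|_{H^s}=0,
\end{equation}
while
\begin{equation}\label{A2}
 \lim_{n\to\infty}\,\inf_{t\in[\delta,T]}\|u_n(t)-v_n(t)\|_{H^s}=\sqrt\pi
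 \qquad\text{whenever $0<\delta\leq T<\infty$.}
\end{equation}
\end{thm}

\begin{rem}\label{R:1}
We take the level $a=n^{-5/2}$ for $u_n$ and $a=n^{-1}$ for $v_n$. The first can be replaced by $n^{-\beta}$ with any $\beta\in(2,s)$, so sequences satisfying \eqref{A1}--\eqref{A2} exist for every $s>2$. For $\beta=3$ and large $n$, they are exactly the solutions of \cite{Ma14}.
\end{rem}

\begin{rem}\label{R:2}
The construction of $u_n$ and $v_n$ and the proof of \eqref{A1}--\eqref{A2} use no parabolic theory. That theory serves only to define $u(\cdot;u_0)$ for general data and to prove analyticity. In \cite{Ma14} these two points are quoted from Amann \cite{Am93}, and a reader who is content with that reference may skip Section~\ref{Sec:2}.
\end{rem}

\paragraph{\bf Notation}
For $f=\sum_{k\in\Z}f_ke^{ikx}$ we set $\|f\|_{H^s}^2:=2\pi\sum_{k}(1+k^2)^s|f_k|^2$. This is the normalization of \cite{Ma14}, and it gives
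\begin{equation}\label{COS}
 \|n^{-s}\cos(nx)\|_{H^s}=\sqrt\pi\,(1+n^{-2})^{s/2}\longrightarrow\sqrt\pi\qquad\text{as $n\to\infty$.}
\end{equation}
Constants $C$ depend on $s$ only. On $Q_T:=[0,T]\times\s$ we use the usual parabolic H\"older spaces $C^{\alpha/2,\alpha}(Q_T)$ and $C^{1+\alpha/2,2+\alpha}(Q_T)$.

\medskip
\paragraph{\bf Outline}
Section~\ref{Sec:2} recalls the classical solvability theory and derives analyticity from it. In Section~\ref{Sec:3} we construct solutions near $1$ and rescale them. Theorem~\ref{MT} is then read off in Section~\ref{Sec:4}.

\section{Well-posedness and analytic dependence}\label{Sec:2}

We need two textbook results on uniformly parabolic equations.

\begin{thm}[Classical solvability, \cite{LSU68}]\label{T:1}
Let $\alpha\in(0,1)$ and $T>0$.
\begin{itemize}
\item[(i)] For every positive $u_0\in C^{2+\alpha}(\s)$, the problem \eqref{PME}--\eqref{IC} has exactly one positive solution in $C(Q_T)\cap C^{1,2}((0,T]\times\s)$. It belongs to $C^{1+\alpha/2,2+\alpha}(Q_T)$.
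\item[(ii)] If $b_0,b_1,b_2\in C^{\alpha/2,\alpha}(Q_T)$ and $\min b_2>0$, then
\[
 h\mapsto\big(h_t-b_2h_{xx}-b_1h_x-b_0h,\ h(0)\big)
\]
is an isomorphism from $C^{1+\alpha/2,2+\alpha}(Q_T)$ onto $C^{\alpha/2,\alpha}(Q_T)\times C^{2+\alpha}(\s)$.
\end{itemize}
\end{thm}

Part (ii) is \cite[Chapter IV, Theorem 5.1]{LSU68} for periodic data. Existence in (i) is \cite[Chapter V, Theorem 8.1]{LSU68}, applied after the usual truncation of the diffusion coefficient outside $[\min u_0,\max u_0]$; the maximum principle keeps the solution $u$ in this interval, cf. \cite[Chapter 3]{Va07}. It also gives uniqueness, since the difference $d=u-v$ with any other positive solution satisfies $d_t=vd_{xx}+(u_x+v_x)d_x+u_{xx}d$, and $u_{xx}$ is bounded.

The next proof is a variant of Angenent's parameter trick \cite{An90}.

\begin{lemma}[Analytic dependence]\label{L:A}
Let $s>5/2$. For every integer $k\geq0$, the map $(t,u_0)\mapsto u(t;u_0)$ is real-analytic from $(0,\infty)\times\V_s$ to $C^k(\s)$.
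\end{lemma}

\begin{proof}
Choose $\alpha\in(0,1)$ with $H^s(\s)\hookrightarrow C^{2+\alpha}(\s)$, and let $T=1$. The map
\[
 F(u):=\big(u_t-uu_{xx}-u_x^2,\ u(0)\big)
\]
is a continuous polynomial between the spaces in Theorem~\ref{T:1}(ii). At a positive $u$, its derivative is the isomorphism given there with $(b_2,b_1,b_0)=(u,2u_x,u_{xx})$. Hence $F$ has a real-analytic local inverse, cf. \cite[\S15]{De85}. By uniqueness we have locally $u(\cdot;u_0)=F^{-1}(0,u_0)$, so $u_0\mapsto u(1;u_0)\in C(\s)$ is real-analytic on $\V_s$. The symmetry \eqref{SC} with $n=1$ gives $u(t;u_0)=t^{-1}u(1;tu_0)$, and the case $k=0$ follows.

Suppose that $u(t;u_0)$ is real-analytic with values in $C^k(\s)$. Then so is its derivative $u_t$. Since $1-\p_x^2:C^{k+2}(\s)\to C^k(\s)$ is an isomorphism, and \eqref{PME} can be written as
\[
 u^2=(1-\p_x^2)^{-1}(u^2-2u_t),
\]
the function $u^2$ is real-analytic with values in $C^{k+2}(\s)$. The square root is real-analytic on the positive functions in $C^{k+2}(\s)$, by the inverse function theorem for $f\mapsto f^2$. Thus the claim holds for $k+2$, and hence for all $k$.
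\end{proof}

\section{Exact solutions and their rescalings}\label{Sec:3}

Let $X$ be the Banach space of real-valued functions $z(t,x)=\sum_{k\in\Z}z_k(t)e^{ikx}$ whose coefficients are continuous on $[0,\infty)$ and satisfy
\[
 \|z\|:=\sum_{k\in\Z}2^{|k|}\sup_{t\geq0}|z_k(t)|<\infty.
\]
From $(yz)_k=\sum_jy_jz_{k-j}$ and $2^{|k|}\leq2^{|j|}2^{|k-j|}$ we get $\|yz\|\leq\|y\|\,\|z\|$.

\begin{lemma}[Solutions close to $1$]\label{L:1}
For $0<\e<1/4$, equation \eqref{PME} has a positive solution $w_\e\in C^\infty([0,\infty)\times\s)$ with $w_\e(0,x)=1+\e\cos x$ and
\begin{equation}\label{W}
 \|w_\e-1-\e e^{-t}\cos x\|\leq8\e^2.
\end{equation}
\end{lemma}

\begin{proof}
For $w=1+z$, equation \eqref{PME} reads $z_t=(z+\frac12z^2)_{xx}$, that is,
\begin{equation}\label{ODE}
 z_k'=-k^2z_k-\tfrac12k^2(z^2)_k,\qquad k\in\Z.
\end{equation}
Accordingly, we define $K,\Phi:X\to X$ by
\[
 (Kz)_k(t):=\int_0^tk^2e^{-k^2(t-\tau)}z_k(\tau)\,d\tau,
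 \qquad \Phi(z):=\e e^{-t}\cos x-\tfrac12K(z^2).
\]
The kernel is non-negative with integral at most $1$, so $\|Kz\|\leq\|z\|$. Moreover $\|e^{-t}\cos x\|=2$. For $\|y\|,\|z\|\leq4\e$ it follows that
\[
 \|\Phi(z)\|\leq2\e+8\e^2\leq4\e,\qquad
 \|\Phi(y)-\Phi(z)\|\leq\tfrac12\|y+z\|\,\|y-z\|\leq4\e\|y-z\|.
\]
As $4\e<1$, the map $\Phi$ has a fixed point $z$ with $\|z\|\leq4\e$. This function satisfies \eqref{ODE} and $z(0,x)=\e\cos x$. Set $w_\e:=1+z$. Then $w_\e>0$ because $|z|\leq\|z\|<1$, and \eqref{W} holds because $\frac12\|K(z^2)\|\leq8\e^2$.

Owing to the weight $2^{|k|}$ and to \eqref{ODE}, the series $\sum z_ke^{ikx}$ and $\sum z_k'e^{ikx}$ converge uniformly on $[0,\infty)\times\s$, together with all their $x$-derivatives. Hence $w_\e$ lies in $C^1([0,\infty),C^m(\s))$ for every $m$ and solves \eqref{PME}. The equation then gives the higher time derivatives inductively.
\end{proof}

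\begin{lemma}[The error after rescaling]\label{L:2}
Let $s\geq0$, let $n\geq1$ be an integer, and let $a>4n^{-s}$. Then \eqref{PME} has a positive solution $u_{a,n}\in C^\infty([0,\infty)\times\s)$ with initial value $a+n^{-s}\cos(nx)$ and
\begin{equation}\label{ERR}
 \sup_{t\geq0}\big\|u_{a,n}(t)-a-e^{-an^2t}n^{-s}\cos(nx)\big\|_{H^s}\leq C\,\frac{n^{-s}}{a}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\e:=n^{-s}/a<1/4$ and $u_{a,n}(t,x):=a\,w_\e(an^2t,nx)$. This is a solution, since the substitution multiplies both sides of \eqref{PME} by $a^2n^2$. If $R$ denotes the function estimated in \eqref{W}, then the function in \eqref{ERR} is $aR(an^2t,nx)$. We have
\[
 \|e^{iknx}\|_{H^s}=\sqrt{2\pi}\,(1+k^2n^2)^{s/2}\leq Cn^s2^{|k|}\qquad\text{for all $k\in\Z$.}
\]
By the triangle inequality, the left-hand side of \eqref{ERR} is therefore at most $Can^s\|R\|\leq8Can^s\e^2=8C\e$.
\end{proof}

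\section{Proof of the main result}\label{Sec:4}

Real-analyticity follows from Lemma~\ref{L:A}, because $C^k(\s)\hookrightarrow H^s(\s)$ for $k\geq s$.

When $n^{s-5/2}>4$, let $u_n$ and $v_n$ be the solutions of Lemma~\ref{L:2} with $a=n^{-5/2}$ and $a=n^{-1}$, respectively. For the finitely many other $n$, take the constant solution $1$ for both. All these functions are positive and smooth on $[0,\infty)\times\s$, so they belong to $C([0,\infty),\V_s)$.

For either level, both $a$ and $n^{-s}/a$ tend to zero as $n\to\infty$. Thus \eqref{ERR} gives
\[
 u_n(t)=e^{-t/\sqrt n}\,n^{-s}\cos(nx)+o(1),\qquad
 v_n(t)=e^{-nt}\,n^{-s}\cos(nx)+o(1)
\]
in $H^s(\s)$, uniformly in $t\geq0$. In view of \eqref{COS}, this proves the bound in \eqref{A1} and shows that
\[
 \|u_n(t)-v_n(t)\|_{H^s}=\sqrt\pi\,\big(e^{-t/\sqrt n}-e^{-nt}\big)+o(1)\qquad\text{uniformly in $t\geq0$.}
\]
The expression in parentheses vanishes at $t=0$ and tends to $1$ uniformly on $[\delta,T]$. This yields the limit in \eqref{A1} as well as \eqref{A2}.

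Finally, $u_n(t)=u(t;u_n(0))$ and $v_n(t)=u(t;v_n(0))$ by uniqueness. Taking $\delta=T=t$, we conclude that $u_0\mapsto u(t;u_0)$ is not uniformly continuous for any $t>0$. \qed

\end{document}
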